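\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,a4wide,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rmk}[Prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\nl}{\nu_{\mathrm{leaf}}}
\numberwithin{equation}{section}

\begin{document}
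\title{Absolute cup-length estimates for leaf-wise intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Below the minimal Reeb period, the number of leaf-wise intersections on a coisotropic submanifold of restricted contact type exceeds the cup-length of the submanifold itself, with arbitrary local coefficients. The cup-length cannot be replaced by the Lusternik--Schnirelmann category: there are hypersurfaces of arbitrarily large category on which arbitrarily Hofer-small maps have at most six leaf-wise intersections.
\end{abstract}
\maketitle

\section{Introduction}

A coisotropic submanifold $\Sigma$ of a symplectic manifold $(M^{2n},\om)$, for example a hypersurface, carries the foliation tangent to $\ker\om|_\Sigma$. A point $x\in\Sigma$ is a leaf-wise intersection of a Hamiltonian diffeomorphism $\psi$ if $x$ and $\psi(x)$ lie on the same leaf. We write $\nl(\psi)$ for the number of these points. Albers and Momin \cite{AM} estimated $\nl(\psi)$ using those mod $2$ cohomology classes of $\Sigma$ which extend to $M$. We show that all classes of $\Sigma$ can be used.

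\begin{Def}
\begin{enumerate}
\item The cup-length $\cl(\Sigma)$ is the largest $k$ for which there are local systems $\mathcal L_i$ of abelian groups and classes $a_i\in H^{\geq1}(\Sigma;\mathcal L_i)$ with
\[
a_1\cup\ldots\cup a_k\neq0\in H^*(\Sigma;\mathcal L_1\otimes\ldots\otimes\mathcal L_k).
\]
It dominates the cup-length over every ring. We normalize the Lusternik--Schnirelmann category by $\cat(\mathrm{pt})=0$, and $\Crit(\Sigma)$ is the least number of critical points of a smooth function on $\Sigma$. Thus $\cl(\Sigma)\leq\cat(\Sigma)\leq\Crit(\Sigma)-1$.
\item A coisotropic $\Sigma$ of codimension $c$ has restricted contact type \cite{Bo,Gin} if $\om$ has primitives $\lambda_1,\ldots,\lambda_c$ on $M$ whose restrictions $\alpha_i$ to $\Sigma$ make $\alpha_1\wedge\ldots\wedge\alpha_c\wedge\om^{n-c}$ a volume form. The Reeb fields $\RR_j$ are the fields tangent to the leaves with $\alpha_i(\RR_j)=\delta_{ij}$. We let $\wp(\Sigma)\in(0,\infty]$ be the infimum of the periods of those closed orbits of $\RR_1+\ldots+\RR_c$, simple or not, which are contractible in $M$.
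\item For a compactly supported $H:[0,1]\times M\to\R$ put $H_+=\int_0^1\max H_t\,dt$, $H_-=\int_0^1\min H_t\,dt$ and $\|H\|=H_+-H_-$. The time-one maps $\phi_H^1$ form the group $\Ham_c(M)$, and $\|\psi\|=\inf\{\|H\|\mid\phi^1_H=\psi\}$ is the Hofer norm.
\item $(M,\om)$ is geometrically bounded if, for some compatible almost complex structure $J$, the metric $\om(\cdot,J\cdot)$ is complete with bounded curvature and positive injectivity radius. This holds if $M$ is convex at infinity.
\end{enumerate}
\end{Def}

\begin{Theorem}\label{thm:main}
Let $\Sigma$ be a closed connected coisotropic submanifold of restricted contact type in a geometrically bounded $(M,\om)$. Every $\psi\in\Ham_c(M)$ with $\|\psi\|<\wp(\Sigma)$ satisfies
\begin{equation}\label{eq:main}
\nl(\psi)\geq\cl(\Sigma)+1.
\end{equation}
More precisely, if $\nl(\psi)$ is finite, then there are a closed oriented manifold $N$, a map $g:N\to\Sigma$ of degree one, and a cover of $N$ by $\nl(\psi)$ open sets on each of which $g$ is null-homotopic.
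\end{Theorem}

For $C^1$-small $\psi$, Moser \cite{Mos} and Banyaga \cite{Ba} find leaf-wise intersections as the critical points of a function on $\Sigma$. In the spirit of Arnold's conjecture one would therefore like to have $\Crit(\Sigma)$, or at least $\cat(\Sigma)+1$, on the right of \eqref{eq:main}. This fails by an arbitrarily large amount, already under the hypotheses of \cite{AM}.

\begin{Theorem}\label{thm:counter}
For every $k$ there is a Liouville domain, with completion $M$ and simply connected boundary $\Sigma$, such that $\cat(\Sigma)\geq k$ and such that for every $\delta>0$ some $\psi\in\Ham_c(M)$ satisfies
\[
\|\psi\|<\delta\qquad\text{and}\qquad\nl(\psi)\leq6.
\]
\end{Theorem}

\begin{Rmk}
The theorem of \cite{AM} concerns bounding hypersurfaces in manifolds convex at infinity. For $\|\psi\|<\wp(\Sigma)$ it gives $\nl(\psi)\geq\cl(\Sigma,M)+1$, where $\cl(\Sigma,M)\leq\cl(\Sigma)$ is the cup-length of the image of $H^*(M;\Z/2)$ in $H^*(\Sigma;\Z/2)$. It follows by applying Theorem \ref{thm:main} to the components of $\Sigma$, as does the integral version expected in \cite{AM}.

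In $\C^n$ the relative estimate always gives a single point. For comparison, the boundary of a thin standard neighborhood in $\C^n$ of the Legendrian Clifford torus of $S^{2n-1}$ is a restricted contact type hypersurface $T^{n-1}\times S^n$, on which \eqref{eq:main} gives $n+1$ points.
\end{Rmk}

\begin{Rmk}
Theorem \ref{thm:main} always gives two points. By Poincar\'e duality with local coefficients it gives three unless $\Sigma$ is a homotopy sphere. So the best constant in Theorem \ref{thm:counter} lies between $3$ and $6$; we do not determine it.

Theorem \ref{thm:main} gives the full bound $\nl(\psi)\geq\Crit(\Sigma)$ if $\Sigma$ is essential, for example aspherical. Indeed, then $\cl(\Sigma)=\dim\Sigma$ by the Berstein--\v Svarc theorem \cite{DR}, while $\Crit(\Sigma)\leq\dim\Sigma+1$ by \cite{Ta}. It also does so whenever $\dim\Sigma=3$. An inessential oriented $3$-manifold is $S^3$ or a connected sum of copies of $S^1\times S^2$, and in the latter case $\Crit=3$ by \cite{Ta}.
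\end{Rmk}

\begin{Rmk}
Existence of leaf-wise intersections under Hofer bounds, and Betti number estimates in the non-degenerate case, are treated in \cite{Gin,Gu,AF,Ka,Zi1}; see \cite{GZ} for recent work and further references. Ziltener \cite{Zi2} obtains the absolute cup-length for $C^0$-small flows, and Albers--Hein \cite{AH} obtain it for translated points by working in a symplectization. In both situations the relevant ambient space retracts to $\Sigma$, whereas a Hofer-small flow may carry parts of $\Sigma$ anywhere in $M$.

We treat leaf-wise intersections as Lagrangian intersections, an idea used in \cite{Zi1,Zi2}. Our Lagrangian is a non-proper immersion of $\Sigma\times\R^c$, so the estimates of Akaho \cite{Ak} and Asano--Ike \cite{AI} for compact immersions do not apply. The main analytic point is Lemma \ref{lem:eta}, which controls the non-compact direction.
\end{Rmk}

\begin{Rmk}
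One cannot deduce \eqref{eq:main} from a general principle for $C^0$-small perturbations of Morse--Bott functions, although \cite[Theorem 1.1]{AH} is worded as one. The function $x^3/3-x|z|^2$ on $\R\times\C$ has one critical point. Adding a cut-off of $\eps x$ turns its critical set into a Morse--Bott circle. What is needed in addition is an evaluation map from trajectories to the critical manifold, and our functional is chosen to provide it.
\end{Rmk}

\begin{Rmk}
The critical number form of Arnold's fixed point conjecture was recently disproved in \cite{OAI,Ji}. Those examples violate the cup-length bound as well, so Theorem \ref{thm:counter} requires a different mechanism. It uses the fact that category can drop under stabilization, discovered by Iwase \cite{Iw} and related to Lagrangian intersections by Moyaux--Vandembroucq \cite{MV}. The proof occupies Sections \ref{sec:complex}--\ref{sec:proof2} and is independent of that of Theorem \ref{thm:main}.
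\end{Rmk}

\section{Leaf-wise intersections and an action functional on paths}

Our convention is $\om(X_H,\cdot)=dH$. Fix $H$ with $\phi_H^1=\psi$ and $\|H\|<\wp:=\wp(\Sigma)$. Note that $H_-\leq0\leq H_+$. The Reeb fields commute and preserve every $\alpha_i$. Let $\phi^\eta$, $\eta\in\R^c$, be the action which they generate; its orbits are the leaves. The map
\[
j:\Sigma\times\R^c\to(M\times M,\om\oplus-\om),\qquad j(x,\eta)=(x,\phi^\eta(x)),
\]
is a Lagrangian immersion. For small $|\eta|$ it is an embedding which meets the diagonal cleanly along $\Sigma\times\{0\}$.

Let $\PP$ consist of the pairs $(v,\eta)$, where $v:[0,1]\to M$ is a path with $v(0)\in\Sigma$ and $v(1)=\phi^\eta(v(0))$ which is homotopic in $M$, with fixed ends, to $\tau\mapsto\phi^{\tau\eta}(v(0))$. Set
\begin{equation}\label{eq:action}
\A_H(v,\eta)=-\int_0^1v^*\lambda_i+\eta_i-\int_0^1H(t,v)\,dt.
\end{equation}
The first two terms are the integral of $-\lambda_i$ over a contractible loop, so $\A_H$ does not depend on $i$. A pair is critical if and only if $v(t)=\phi_H^t(v(0))$. In that case $v(0)$ is a leaf-wise intersection.

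\begin{Lemma}\label{lem:gap}
The actions of two distinct critical points with the same $v(0)$ differ by at least $\wp$. In particular, the critical points of $\A_0$ with $|\A_0|<\wp$ are the constants $(x,0)$, $x\in\Sigma$.
\end{Lemma}

\begin{proof}
The two points are $(v,\eta)$ and $(v,\eta')$, and $\tau\mapsto\phi^{\tau(\eta-\eta')}(v(0))$ is a contractible loop. By \eqref{eq:action} every component of $\eta-\eta'\neq0$ equals the difference of the actions. Hence the loop is a closed orbit of $\pm\sum\RR_i$ whose period is the absolute value of that difference.
\end{proof}

We change $J$ on a compact set so that along $\Sigma$ it preserves $\xi=\bigcap\ker\alpha_i$. The fields $J\RR_j$ span a complement of $T\Sigma$. Choose $f_i\in C_c^\infty(M)$ with $f_i|_\Sigma=0$ and $df_i(J\RR_j)=\delta_{ij}$. Then
\begin{equation}\label{eq:mu}
\mu_i:=df_i\circ J\quad\text{restricts to $\alpha_i$ on }T\Sigma.
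\end{equation}

\section{Moduli spaces}

Let $\theta:\R\to[0,1]$ be smooth and monotone, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. For $R\geq0$ put $\beta_R(s)=\theta(R)\theta(s+1)\theta(R+1-s)$. Let $\M(R)$ be the space of pairs $w=(u,\eta)$ of smooth maps $u:\R\times[0,1]\to M$ and $\eta:\R\to\R^c$ which solve
\begin{equation}\label{eq:floer}
\p_su+J(u)\big(\p_tu-\beta_R(s)X_H(t,u)\big)=0,\qquad u(s,0)\in\Sigma,\qquad u(s,1)=\phi^{\eta(s)}(u(s,0)),
\end{equation}
and converge in $C^1$ to constants $(x_\pm,0)$ as $s\to\pm\infty$. Then $w(s)\in\PP$ for all $s$. Because of the boundary condition, the evaluation maps
\[
\ev_s(w)=u(s,0)
\]
take values in $\Sigma$. For the Rabinowitz functional used in \cite{AM} they only take values in $M$.

Write $E(w)=\iint|\p_su|^2$ and $\A_w(s)=\A_{\beta_R(s)H}(w(s))$.

\begin{Lemma}\label{lem:energy}
Every $w\in\M(R)$ satisfies $E(w)\leq\|H\|$ and $|\A_w|\leq\|H\|$. On $[0,R]$ the function $\A_w$ is non-increasing with values in $[-H_+,-H_-]$. The space $\M(0)$ consists of the constants.
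\end{Lemma}

\begin{proof}
Since $\phi^\eta$ preserves $\alpha_i$, differentiating the boundary condition gives
\begin{equation}\label{eq:etaprime}
\eta_i'(s)=\alpha_i(\p_su(s,1))-\alpha_i(\p_su(s,0)).
\end{equation}
This cancels the boundary terms in the derivative of \eqref{eq:action}, and we obtain
\[
\A_w'(s)=-\int_0^1|\p_su|^2dt-\beta_R'(s)\int_0^1H(t,u)\,dt.
\]
The last term contributes at most $-H_-$ over any subinterval of $[-1,0]$ and at most $H_+$ over any subinterval of $[R,R+1]$. It vanishes elsewhere, and everywhere if $R=0$. All claims follow from $\A_w(\pm\infty)=0$.
\end{proof}

Outside a compact set containing $\Sigma$ and the support of $H$, the maps $u$ are $J$-holomorphic and have no boundary. By monotonicity and the energy bound their images lie in one compact set, independent of $R$. The next lemma plays the role of the bound on the Lagrange multiplier in \cite{CF}, although \eqref{eq:floer} contains no evolution equation for $\eta$.

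\begin{Lemma}\label{lem:eta}
The functions $\eta$ are bounded uniformly over all $R\geq0$ and $(u,\eta)\in\M(R)$.
\end{Lemma}

\begin{proof}
Below $C$ denotes constants independent of $R$, $w$ and $s_0$. Abbreviate $X=\beta_RX_H$. By \eqref{eq:floer},
\begin{equation}\label{eq:df}
\p_s(f_i\circ u)=-\mu_i(\p_tu)+\mu_i(X),\qquad\p_t(f_i\circ u)=\mu_i(\p_su)+df_i(X).
\end{equation}
Therefore
\[
\Delta(f_i\circ u)=-d\mu_i(\p_su,\p_tu)+\p_s\big(\mu_i(X)\big)+\p_t\big(df_i(X)\big).
\]
Let $h=\chi(s-s_0)\,f_i\circ u$, where $\chi$ is a fixed cut-off function equal to $1$ on $[0,1]$ and supported in $[-1,2]$. Then $|\Delta h|\leq C(1+|\p_su|^2)$, so $\|\Delta h\|_{L^1}\leq C$.

Moreover, $h$ vanishes on both boundary lines of the strip. Any compactly supported smooth function $\zeta$ on the boundary with $|\zeta|\leq1$ has a harmonic extension with the same bound. Green's formula gives $\int_\p\zeta\,\p_\nu h=\iint\zeta\,\Delta h$, and taking the supremum over $\zeta$ yields
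\[
\int_\p|\p_th|\,ds\leq\|\Delta h\|_{L^1}\leq C.
\]
By \eqref{eq:mu}, \eqref{eq:etaprime} and \eqref{eq:df} it follows that $\int_{s_0}^{s_0+1}|\eta_i'|\,ds\leq C$.

Some $s\in[s_0,s_0+1]$ satisfies $\int_0^1|\p_su(s,t)|^2dt\leq\|H\|$. For this $s$ the path $u(s,\cdot)$ has length at most $C$. Then \eqref{eq:action} and Lemma \ref{lem:energy} give $|\eta_i(s)|\leq C$. Thus $|\eta_i(s_0)|\leq C$.
\end{proof}

\begin{Prop}\label{prop:bounds}
All derivatives of $u$ and $\eta$ are bounded uniformly over $R\geq0$ and $(u,\eta)\in\M(R)$.
\end{Prop}

\begin{proof}
The folded map $(u(s,t),u(s,1-t))$ has boundary values $j(u(s,0),\eta(s))$ at $t=0$. By Lemma \ref{lem:eta} the lift $(u(s,0),\eta(s))$ stays in a compact set, and by \eqref{eq:etaprime} it is Lipschitz once $du$ is bounded. On half-discs of a uniform size we then have an embedded Lagrangian boundary condition. The local elliptic estimates \cite[Appendix B]{MS} therefore reduce the claim to a bound on $du$. They apply equally to the rescaled maps below.

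Suppose that $\max|du|$ is unbounded along a sequence, and rescale at points of maximum. One possible limit is a non-constant holomorphic plane of finite energy. Finite energy provides circles of radii $r\to\infty$ whose images have length tending to $0$. As $\om$ is exact, Stokes' theorem excludes this case.

The other possible limit consists of holomorphic maps $v^0$ and $v^1$ on the upper and the lower half-plane, of total energy $0<E\leq\|H\|$, and a bounded function $\eta$, with $v^0(s)\in\Sigma$ and $v^1(s)=\phi^{\eta(s)}(v^0(s))$ for $s\in\R$. Choose radii $r\to\infty$ for which the images of both semicircles have length tending to $0$. Along a subsequence $v^0(\pm r)\to x$, $v^1(\pm r)\to y$ and $\eta(\pm r)\to\eta^\pm$. Thus $\phi^{\eta^+}(x)=y=\phi^{\eta^-}(x)$. Stokes' theorem for $\lambda_i$ and \eqref{eq:etaprime} give $E=\eta_i^--\eta_i^+$ for every $i$. So $x$ lies on an $E$-periodic orbit of $\sum\RR_i$.

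Glue the two half-discs of radius $r$ to the rectangle $(s,\tau)\mapsto\phi^{\tau\eta(s)}(v^0(s))$, $|s|\leq r$, $0\leq\tau\leq1$. For large $r$ the boundary of the resulting disc is homotopic to the orbit, which is therefore contractible. This contradicts $E<\wp$.
\end{proof}

We use the usual Fredholm theory for strips asymptotic to a clean intersection \cite{Po,Sc}. It is local along the boundary, so it applies to an immersion once the boundary lift is part of the data. Consider the Banach manifold of pairs $(u,\eta)$ which satisfy the boundary conditions in \eqref{eq:floer} and tend to constants $(x_\pm,0)$, with $u$ of class $W^{1,4}$ with a small exponential weight. Let $\B$ be its component containing the constants. From now on $\M(R)$ denotes the set of solutions in $\B$.

\begin{Prop}\label{prop:degree}
The space $\M(R)$ is compact. For every neighborhood $\mathcal U\subset\B$ of $\M(R)$ there are a closed oriented manifold $N$ of dimension $\dim\Sigma$ and a map $N\to\mathcal U$ whose composition with $\ev_0$ has degree one.
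\end{Prop}

\begin{proof}
\emph{Compactness.} Let $w_\nu\in\M(r_\nu)$ with $r_\nu\leq R$. A subsequence converges in $C^\infty_{loc}$ to a solution $w$. For $s\geq R+1$ the function $\A_w$ is non-increasing with values in $[0,\|H\|]$. By Proposition \ref{prop:bounds} its limit at $+\infty$ is a critical value of $\A_0$, and hence is $0$ by Lemma \ref{lem:gap}. Now $\A_{w_\nu}(s)$ is the energy of $w_\nu$ on $[s,\infty)$, so these tail energies are uniformly small for large $s$.

By Proposition \ref{prop:bounds} and Lemma \ref{lem:gap}, the tails are then uniformly close to the set of constants $(x,0)$. There the boundary condition is embedded and the intersection is clean, so the tails decay exponentially with uniform constants. The end $-\infty$ is symmetric. Hence $\{(r,w)\mid r\leq R,\ w\in\M(r)\}$ is compact in $[0,R]\times\B$.

\emph{Regularity at $r=0$.} At a constant $(x,0)$ the linearization is $\p_s+A$, where $A$ is self-adjoint with kernel $T_x\Sigma$. Since the limits $x_\pm$ are free to move, it is onto with kernel $T_x\Sigma$.

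\emph{Orientation.} Take a loop in $\B$ based at a constant. We may assume that it consists of smooth maps which are constant near the ends. The bundle $\xi$, pulled back by the maps $u(\cdot,0)$ to the annulus $S^1\times[-\infty,\infty]$, has a unitary frame which is constant over the base point of the loop. Adding the $\RR_i$ gives a complex frame of $TM$ along $t=0$. Extend it by parallel transport in $t$. In this frame the linearized operators are $\p_s+i\p_t$, up to terms of order zero which vanish near the ends. The boundary conditions are
\[
\hat u(s,0)=(z,a),\qquad\hat u(s,1)=G\cdot(z,a'),\qquad z\in\C^{n-c},\quad a,a'\in\R^c.
\]
Here $G$ is the matrix of the map which is $d\phi^\eta$ on $\xi$ and preserves the fields $\RR_i$ and $J\RR_i$. We may choose $J$ at the outset so that the $\RR_i$ are orthonormal. Then $G$ is a map from the annulus to $Sp(2n)$ which is the identity on the boundary and over the base point. Since $\pi_2(Sp(2n))=0$, our loop of Fredholm operators is homotopic to a constant loop. So the determinant line bundle is orientable over $[0,R]\times\B$.

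We now have an oriented Fredholm section with compact zero set which is transverse at $r=0$. Fredholm sections are locally proper. A small generic finite-dimensional perturbation near the zero set, vanishing at $r=0$, therefore gives a compact oriented cobordism in $\B$ from $\M(0)=\Sigma$ to a manifold $N$ in $\mathcal U$. As $\ev_0$ is the identity on $\M(0)$, it has degree one on $N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The covering argument follows the ideas of Hofer \cite{Ho} and Rudyak \cite{Ru}. Assume that $\nl(\psi)$ is finite. Let $U\subset\Sigma$ be a union of disjoint open balls around the leaf-wise intersections. Its inclusion into $\Sigma$ is null-homotopic. Let $e_1,\ldots,e_\ell$ be the critical values of $\A_H$ in $[-H_+,-H_-]$. This interval is shorter than $\wp$, so Lemma \ref{lem:gap} gives $\ell\leq\nl(\psi)$.

For $w\in\M(R)$ and $s\in[1,R-1]$, the number $D_w(s)=\A_w(s-1)-\A_w(s+1)$ is the energy of $w$ on $[s-1,s+1]$. Proposition \ref{prop:bounds} and Lemma \ref{lem:energy} imply:
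\begin{itemize}
\item[$(*)$] If $D_w(s)\to0$ along a sequence of triples $(R,w,s)$, then a subsequence of the $w(s)$ converges to a critical point of $\A_H$ whose action is one of the $e_i$.
\end{itemize}
In particular there is $\delta>0$, independent of $R$, such that $D_w(s)<2\delta$ implies $\ev_s(w)\in U$. Define
\[
I_i(w)=\{s\in[1,R-1]\mid\A_w(s-1)<e_i+\delta,\ \A_w(s+1)>e_i-\delta\}.
\]
This set is an interval because $\A_w$ is monotone on $[0,R]$, and $\ev_s(w)\in U$ for all $s\in I_i(w)$. The sets $O_i=\{w\in\M(R)\mid I_i(w)\neq\emptyset\}$ are open. Every $w$ has some $s$ with $D_w(s)\leq\|H\|/\lfloor R/2\rfloor$. So by $(*)$ the $O_i$ cover $\M(R)$ once $R$ is large. Fix such an $R$.

The conditions defining $I_i(w)$ are convex in $s$ and open in $w$. A partition of unity thus gives continuous functions $s_i$ on $O_i$ with $s_i(w)\in I_i(w)$. Choose compact subsets of the $O_i$ which still cover $\M(R)$, and extend the $s_i$ from these subsets to continuous functions $\B\to\R$. The open sets
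\[
\mathcal U_i=\{w\in\B\mid\ev_{s_i(w)}(w)\in U\}
\]
cover $\M(R)$. On $\mathcal U_i$ the homotopy $w\mapsto\ev_{\tau s_i(w)}(w)$, $0\leq\tau\leq1$, deforms $\ev_0$ into $U$. So $\ev_0|_{\mathcal U_i}$ is null-homotopic. Proposition \ref{prop:degree} for $\mathcal U=\bigcup\mathcal U_i$ yields $g:N\to\Sigma$ and a cover of $N$ by $\ell$ open sets as required.

Finally let $a$ be a product of $\ell$ classes of positive degree on $\Sigma$, with any local coefficients. The pull-back of the $i$-th factor vanishes on the $i$-th open set, so $g^*a=0$. Then $a\cap[\Sigma]=g_*(g^*a\cap[N])=0$, and $a=0$ by Poincar\'e duality. Thus $\cl(\Sigma)<\ell\leq\nl(\psi)$.\qed

\section{Complexes of large category}\label{sec:complex}

In this section spaces are pointed, $S$ and $C$ denote reduced suspension and cone, and attaching maps are taken to be cellular.

\begin{Def}
A finite complex $K$ is \emph{admissible} if it has a filtration $*=K_0\subset\ldots\subset K_r=K$ in which $K_j=K_{j-1}\cup C(SA_j)$ is attached along a composition
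\[
SA_j\xrightarrow{\ Sh_j\ }SA_j'\longrightarrow K_{j-1}.
\]
Here $h_j$ is a stably null-homotopic map of finite complexes, and the base point is the only cell of $A_j$ of dimension at most $2$.
\end{Def}

An admissible $K$ is $4$-connected. Smashing all data with $S^1_+$ shows that $K\wedge S^1_+=(K\times S^1)/(*\times S^1)$ is again admissible.

\begin{Lemma}\label{lem:cones}
Let $K$ be admissible and $D=D^{2m}$ with $m$ large. Up to homotopy equivalence relative to $K\times\p D$, the space $K\times D$ arises from $K\times\p D$ by successively attaching two cones over connected finite complexes.
\end{Lemma}

\begin{proof}
Put $Y_j=K\times\p D\cup K_j\times D$. The first cone is $*\times D$, and attaching it produces $Y_0$. For a pointed complex $A$ let $\p(A)=A\times D\cup CA\times\p D$, which is naturally equivalent to the suspension $S^{2m}A$. Then $Y_j$ arises from $Y_{j-1}$ by attaching the contractible complex $C(SA_j)\times D$ along a map $\gamma_j:\p(SA_j)\to Y_{j-1}$. It suffices to deform each $\gamma_j$ into $Y_0$. Induction then gives $Y_r\simeq Y_0\cup C\big(\bigvee_j\p(SA_j)\big)$ relative to $Y_0$.

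The subcomplex $C(SA_j)\times\p D\cup*\times D$ of $\p(SA_j)$ already maps into $Y_0$. The rest of $\p(SA_j)$ is a copy of $CA_j\times D$ attached along $\p(A_j)$. On it $\gamma_j$ factors as
\[
(CA_j\times D,\p(A_j))\longrightarrow(CA_j'\times D,\p(A_j'))\longrightarrow(Y_{j-1},Y_0).
\]
For large $m$ the map $\p(A_j)\to\p(A_j')$ is null-homotopic, so it extends to a map $CA_j\times D\to\p(A_j')$. As $CA_j'\times D$ is contractible, the first arrow is homotopic to this extension relative to $\p(A_j)$.
\end{proof}

\begin{Prop}\label{prop:K}
For every $k\geq1$ there is an admissible complex $K$ with $\cat(K)\geq k$.
\end{Prop}

\begin{proof}
Let $P=(S^5)^k$ and let $T=S^{5k}\cup_2e^{5k+1}$ be the mod $2$ Moore space. The composition $q:P\to S^{5k}\to T$ of the collapse map and the inclusion is non-zero in mod $2$ homology. The homotopy groups of $T$ are finite, so $T$ is its own profinite completion. Call a connected space $F$ \emph{negligible} if $\Map_*(F,T)$ is weakly contractible. We use two facts.
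\begin{itemize}
\item[(a)] Simply connected infinite loop spaces are negligible. This is a case of McGibbon's theorem \cite{McG}: the space of based maps from a connected infinite loop space with torsion fundamental group to the profinite completion of a finite nilpotent complex is weakly contractible.
\item[(b)] A principal fibration over a connected base with negligible fiber induces a weak equivalence on $\Map_*(\cdot,T)$. This is Zabrodsky's lemma; see \cite[\S9]{Mi}.
\end{itemize}

We construct $4$-connected countable complexes $*=X_0\subset X_1\subset\ldots$ with compatible maps to $P$. Let $F_j$ be the homotopy fiber of $X_j\to P$, and let $A_j'$ be a CW model of $\Omega F_j$. It is $2$-connected. Let $h_j:A_j\to A_j'$ be the homotopy fiber of the stabilization map $A_j'\to QA_j'$, where $Q=\Omega^\infty S^\infty$. Then $h_j$ is stably null. By Freudenthal's theorem $A_j$ is $2$-connected, and we take a model with no cells of dimension $\leq2$ besides the base point. The fiber of $h_j$ is $\Omega QA_j'$, so by (a) and (b) the map $h_j$ induces a weak equivalence on $\Map_*(\cdot,T)$.

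Let $X_{j+1}$ be the mapping cone of
\[
SA_j\to SA_j'\to F_j\to X_j.
\]
Extend the map to $P$ by the canonical null-homotopy of $F_j\to P$. Then $SA_j\to F_j\to F_{j+1}$ is null-homotopic, and so is its adjoint $A_j\to\Omega F_j\to\Omega F_{j+1}$. Consequently $\Map_*(\Omega F_{j+1},T)\to\Map_*(\Omega F_j,T)$ is trivial on all homotopy groups and on $\pi_0$.

Let $X_\infty=\bigcup X_j$ and let $F_\infty$ be the fiber of $X_\infty\to P$. By the Milnor sequence, $\Omega F_\infty\simeq\operatorname{hocolim}\Omega F_j$ is negligible. Applying (b) to the path fibration shows that $F_\infty$ is negligible. The space $\Map(X_\infty,T)$ is equivalent to the space of sections of a fibration over $P$ with fiber $\Map(F_\infty,T)\simeq T$, and hence to $\Map(P,T)$. So $q$ remains essential on $X_\infty$. Since $T$ has finite homotopy groups, there are no essential phantom maps into $T$. Thus $q$ is essential on a finite subcomplex of some $X_j$.

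Every finite subcomplex of $X_j$ lies in an admissible one, by induction on $j$. Indeed, a finite subcomplex of $X_{j+1}$ lies in $L\cup C(SA)$ with $L\subset X_j$ and $A\subset A_j$ finite. By compactness $h_j|_A$ is stably null as a map into some finite $A'\subset A_j'$. Now enlarge $L$ to an admissible complex containing the image of $SA'$.

We obtain an admissible $K$ for which $K\to P\to S^{5k}$ is essential. If $\cat(K)<k$, then the diagonal $K\to K^k$ deforms into the fat wedge, and this composition is null-homotopic. Hence $\cat(K)\geq k$.
\end{proof}

\section{Contact manifolds with periodic Reeb flow}

In order to control all leaf-wise intersections, including those with long leaf segments, we realize $K$ in a contact manifold whose leaves are the fibers of a circle bundle.

\begin{Prop}\label{prop:zoll}
Let $K$ be a finite $4$-connected complex and let $n$ be large. There is a Liouville domain with boundary $\Sigma^{2n-1}$ such that
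\begin{enumerate}
\item the Reeb flow is a free circle action, with quotient $\pi:\Sigma\to B$;
\item some map $K\wedge S^1_+\to\Sigma$ induces isomorphisms on $\pi_i$ for $i\leq n-2$;
\item $K$ is a homotopy retract of $\Sigma$.
\end{enumerate}
\end{Prop}

The proof uses the following theorem of Mohsen \cite[\S2.2]{Moh}. Let $(X^\circ,\Omega,J,g)$ be an almost K\"ahler manifold, not necessarily compact, and let $L$ be a Hermitian line bundle with curvature $-2\pi i\Omega$. We measure derivatives of sections of $L^l$ in the metric $lg$. Call a sequence of sections $s_l$ of $L^l$ \emph{$C$-controlled} if $|\nabla^is_l|\leq C$ and $|\nabla^i\bar\p s_l|\leq Cl^{-1/2}$ for $i\leq2$. Let $\Gamma\subset X^\circ$ be a closed real hypersurface and $\eps>0$. Then to any controlled sequence one can add an $\eps$-controlled one so that the sum satisfies
\begin{equation}\label{eq:levi}
|s_l|+\big|\nabla s_l|_{T\Gamma\cap JT\Gamma}\big|\geq\mathrm{const}>0\quad\text{on }\Gamma\text{ for all large }l.
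\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:zoll}]
\emph{Step 1: a manifold with a concave end.} Let $Y^{2n+2}$ be the boundary of a regular neighborhood of a simplicial model of $K$ in $\R^{2n+3}$. The projection $Y\to K$ is $(2n+2-\dim K)$-connected, and $Y$ minus a point is parallelizable.

Eliashberg and Murphy \cite[Corollary 1.9]{EM} prove the following. If a closed manifold of dimension greater than $4$ is almost complex off a point, then its connected sum with any closed symplectic manifold has a symplectic form with one conical singularity, in a multiple of the given symplectic class. We apply this to $Y\#\C P^{n+1}$, remove the singular point and rescale. The result is a symplectic manifold $(X^\circ,\Omega)$ in which $[\Omega]$ generates $H^2(X^\circ;\Z)=\Z$ and whose end is $((0,3)\times S^{2n+1},d(r\gamma))$ for a contact form $\gamma$. The compact manifold $X=X^\circ\setminus\{r<\frac12\}$ is homotopy equivalent to $\C P^n\vee(Y\setminus\mathrm{pt})$. So there is an $(n+1)$-connected map $\C P^n\vee K\to X$, and $X$ retracts to $K$ up to homotopy.

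\emph{Step 2: a closed divisor.} On the end choose $J$ cylindrical with $dr\circ J=-r\gamma$, and trivialize $L^l$ so that $\nabla=d-2\pi il\,r\gamma$. There is a controlled sequence $s_l$ with $|s_l|+|\nabla s_l|\geq\mathrm{const}>0$ on $X$. To see this, apply Mohsen's theorem to a closed hypersurface of $X^\circ\times\C$ containing $X\times S^1$, and restrict to $X^\circ\times\{1\}$. By a second, small perturbation we also arrange \eqref{eq:levi} for $\Gamma=\{r=1\}$.

We push the zero set off $\p X$ by adding a large section, in the spirit of \cite{AGM}. The section $e=\exp(-2\pi l(r-1))$ is holomorphic, because $\nabla e=-2\pi l(dr+ir\gamma)e$. Put $\sigma=s_l+\chi(r)e$, where $\chi=1$ for $r\leq2$ and $\chi=0$ for $r\geq\frac52$. Then $|\bar\p\sigma|+|\nabla\bar\p\sigma|=O(l^{-1/2})$. We claim that for large $l$
\begin{equation}\label{eq:transv}
|\sigma|+|\nabla\sigma|\geq\mathrm{const}>0\quad\text{on }X.
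\end{equation}
There are three regions.
\begin{itemize}
\item Where $e\geq l^{-1/4}$, we have $|\nabla e|\geq\mathrm{const}\cdot l^{1/4}$, which dominates $\nabla s_l$.
\item Where $l^{-1}\leq e\leq l^{-1/4}$, the distance to $\Gamma$ is $O(l^{-1/2}\log l)$. There $e$ is small and $\nabla e$ vanishes on $\ker dr\cap\ker\gamma$. So \eqref{eq:levi} and the $C^2$-bound on $s_l$ give the claim.
\item Everywhere else $\sigma-s_l$ is $O(l^{-1/2})$ in $C^1$.
\end{itemize}
Thus $B_0=\sigma^{-1}(0)\cap X$ is a symplectic submanifold of dimension $2n$. It is closed, since $|\sigma|$ is large on $\p X$.

Donaldson's proof of the Lefschetz theorem \cite{Do} applies to $\rho=\log|\sigma|$, as follows. The gradient of $\rho$ points outward along $\p X$. At a critical point of $\rho$ we have $|\p\sigma|=|\bar\p\sigma|$. Hence $|\nabla\sigma|=O(l^{-1/2})$, and $|\sigma|$ is bounded below by \eqref{eq:transv}. The identity
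\[
d(d\rho\circ J)=2\pi l\,\Omega+2\,d\,\mathrm{Im}(\bar\p\sigma/\sigma)
\]
now shows that $\Hess\rho(v,v)+\Hess\rho(Jv,Jv)<0$ for $v\neq0$. So all critical points of a small Morse perturbation of $\rho$ have index at least $n+1$. The pair $(X,B_0)$ is therefore $n$-connected.

\emph{Step 3: the filling.} By \cite{Do}, some power $L^p|_{B_0}$ has a transverse section $s$ whose zero set $B$ is symplectic, with $(B_0,B)$ an $(n-1)$-connected pair. On a punctured tubular neighborhood of $B$ we have $\Omega=d((\varrho^2-1)\vartheta)$. Here $\varrho$ is the radius and $\vartheta$ is a multiple of a connection form on the normal circle bundle, with $d\vartheta=-\pi^*\Omega$. The form $\Omega$ is exact on $B_0\setminus B$, and the punctured neighborhood has $H^1(\cdot\,;\R)=0$. So this primitive extends to $B_0\setminus B$. The complement of a small tube is then a Liouville domain whose Reeb flow rotates the normal circles; compare \cite{Gir}.

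Pass to the $p$-fold cover $\{v\in L\mid v^p=s/|s|\}$ of this domain. Its boundary $\Sigma$ is the unit circle bundle of $L|_B$, and (1) holds.

The inclusion of $\Sigma$ into the circle bundle of $L|_X$ is $(n-1)$-connected. Over $\C P^n\vee K$ this bundle is $S^{2n+1}\cup_{S^1}(K\times S^1)$. The inclusion of $D^2\cup_{S^1}(K\times S^1)\simeq K\wedge S^1_+$ into the latter space is $2n$-connected. For large $n$ the resulting map from $K\wedge S^1_+$ deforms into $\Sigma$, which gives (2). The composition $K\to K\wedge S^1_+\to\Sigma\to X\to K$ is homotopic to the identity, which gives (3).
\end{proof}

\section{Functions with few critical points}

The constructions of this section go back to Takens \cite{Ta} and Cornea \cite{Co}. We prove the versions that we need.

A \emph{block} is a compact cobordism $V$ of dimension at least $6$ between manifolds $V_-$ and $V_+$, possibly with boundary, whose side is a product $\p V_-\times[-1,1]$. We require $V$ and $V_\pm$ to be simply connected. A \emph{function on the block} is a smooth $f:V\to[-1,1]$ with $f^{-1}(\pm1)=V_\pm$ which is the projection on the side and has no critical points on $\p V$. After adjusting collars, any two such functions agree near $\p V$. Regular neighborhoods are taken to be smooth, as in \cite{Hi}.

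\begin{Lemma}\label{lem:one}
Let $V^-$ be a collar of $V_-$ in a block $V$, with upper boundary $\Lambda$. Let $C\subset\operatorname{int}V$ be a contractible polyhedron of codimension at least $4$ with $\emptyset\neq C\cap V^-\subset\Lambda$. If $V^-\cup C\to V$ is a homotopy equivalence, then some function on $V$ has at most one critical point.
\end{Lemma}

\begin{proof}
Let $D$ be a regular neighborhood of $C$ in the pair $(V,\Lambda)$, with $\p D$ transverse to $\Lambda$. It is contractible with simply connected boundary, so it is a ball. Let $E^-$ and $E^+$ be the closures of the parts of $V\setminus D$ below and above $\Lambda$. After rounding corners both are $h$-cobordisms. Indeed, $E^-$ is a collar with a regular neighborhood of a subpolyhedron of its boundary removed. The manifold $E^+$ and its lower boundary are simply connected by general position, and their relative homology is $H_*(V,V^-\cup D)=0$.

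Choose an outer collar $\p D\times[0,1)$ of $D$, with coordinates $(\vartheta,\varrho)$, in which $\Lambda$ is a product. Choose a smooth function $t$ on $V\setminus\operatorname{int}D$ which has $\Lambda\setminus\operatorname{int}D$ as its regular zero set and is independent of $\varrho$ in the collar. We take $t$ positive above $\Lambda$ and equal to the projection on the side. Let $f$ be the product of $t$ with a positive function which equals $e^{-1/\varrho}$ for small $\varrho>0$ and $1$ outside the collar.

Now collapse $D$ to a point and use $(\vartheta,\varrho)$ as polar coordinates there. The quotient is diffeomorphic to $V$ relative to the boundary, and $f$ is smooth on it. The new point is the only critical point of $f$ near $f^{-1}(0)$: for small $\varrho>0$ we have $\p_\varrho f\neq0$ where $t\neq0$, and $\p_\vartheta f\neq0$ where $t=0$. For small $\eps$ the sets $\{\pm f\geq\eps\}$ are copies of $E^\pm$ with rounded corners. On them the $h$-cobordism theorem lets us replace $f$ by functions without critical points.
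\end{proof}

\begin{Lemma}\label{lem:two}
A block $V$ has a function with at most two critical points in each of the following cases.
\begin{enumerate}
\item $V\simeq V_-\cup CA_1\cup CA_2$ relative to $V_-$, where the $A_i$ are connected finite complexes and $\dim V\geq2\dim A_i+10$.
\item $\dim V=2n-1\geq9$, the $V_\pm$ are closed, and $H_i(V,V_\pm)=0$ for $i\leq n-2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Take the $A_i$ simplicial and the cones unreduced. By general position, embed $CA_1$ above $\Lambda$ with its base in $\Lambda$. Let $V^1$ be a regular neighborhood of $V^-\cup CA_1$ and let $V^2$ be the closure of its complement. By general position the inclusions $V^2_-\to V^1$ and $V^2\to V$ are $(\dim A_2+3)$-connected. So $V^1$ and $V^2$ are blocks, and the map $(CA_2,A_2)\to(V,V^1)$ deforms into $(V^2,V^2_-)$. By excision and Whitehead's theorem, $V^2_-\cup CA_2\to V^2$ is a homotopy equivalence. Embed this cone in the same way, and apply Lemma \ref{lem:one} to both blocks.

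(2) By duality, $H_*(V,V_-)$ is concentrated in degrees $n-1$ and $n$, and is free in degree $n$. By Smale's theorem \cite{Sm}, $V$ has a handle decomposition with only these two indices. Split $V$ into one block for each index. In each block join the cores of the handles by arcs in $\Lambda$ to form a contractible polyhedron, and apply Lemma \ref{lem:one}.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:proof2}

Take $K$ from Proposition \ref{prop:K} and put $K'=K\wedge S^1_+$. Fix $m\geq2$ as in Lemma \ref{lem:cones} for $K'$. Let $Z\subset\R^d$ be a compact smooth domain homotopy equivalent to $K'$. On a slightly larger domain $\hat Z$ choose a smooth function $a_0\geq0$ which vanishes exactly on $Z$ and has no other critical points. Now take $n$ large compared with all these data. Let $\Sigma$ be given by Proposition \ref{prop:zoll} and let $M$ be the completed filling. Then $\Sigma$ is simply connected and $\cat(\Sigma)\geq\cat(K)\geq k$.

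We start from a function on $\Sigma$ whose minimum and maximum are copies of $Z$. Near each copy we let $m$ complex normal directions rotate by almost a full turn. This creates no leaf-wise intersections, but it makes these directions behave as if the normal Hessian had the opposite sign. Lemma \ref{lem:cones} then allows us to replace each copy of $Z$ by two points.

\subsection*{Step 1: charts}
By general position, the class of $\hat Z\simeq K'\to\Sigma$ contains two embeddings whose projections to $B$ are disjoint totally real embeddings. Let $Z_1,Z_2\subset\Sigma$ be the two copies of $Z$. Along each projection, the orthogonal complement of $T\hat Z\oplus JT\hat Z$ in $TB$ has large rank, so it contains a trivial summand $\C^m$. By the symplectic neighborhood theorem a neighborhood of the projection is a symplectic product $B'\times\{y\in\C^m\mid|y|<r_0\}$, with $\hat Z\subset B'\times\{0\}$.

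The circle bundle has a section over this neighborhood which extends the given embedding. The coisotropic neighborhood theorem then gives a symplectic product chart
\[
M'\times\{|y|<r_0\},\qquad M'=\Sigma'\times(-r_0,r_0),\qquad\Sigma'=B'\times(-r_0,r_0),
\]
around each $Z_j$ in $M$, after shrinking $r_0$. In it $\Sigma$ is $\Sigma'\times\{0\}\times\{|y|<r_0\}$. Each leaf meets the chart in at most one interval, and $y$ is constant on that interval.

Fix a tubular projection $p$ onto $\Sigma$ which in the charts forgets the last factor of $M'$. We extend every function on $\Sigma$ to $M$ by pulling it back with $p$ and multiplying by a fixed cut-off function equal to $1$ near $\Sigma$.

\begin{Lemma}\label{lem:short}
For $G\in C^\infty(\Sigma)$ there is $\eps_G>0$ such that for $0<|\eps|\leq\eps_G$ the leaf-wise intersections of $\phi_G^\eps$ are exactly the critical points of $G$ on $\Sigma$.
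\end{Lemma}

\begin{proof}
The critical points of $G$ are the zeros of $X_G$ on $\Sigma$, so they are fixed. Embed $B$ in a Euclidean space. Near $\Sigma$ let $\Pi$ be the pair consisting of $\pi\circ p$ and a defining function of $\Sigma$. Along $\Sigma$ the kernel of $d\Pi$ is the Reeb line. The field $X_G$ lies in the hyperplane $(\ker dp)^\om$, which is transverse to this line. Hence $|d\Pi(X_G)|\geq\mathrm{const}\cdot|X_G|$ on $\Sigma$. By Taylor's formula and Gronwall's inequality,
\[
\Pi(\phi_G^\eps(x))-\Pi(x)=\eps\,d\Pi(X_G(x))+O(\eps^2|X_G(x)|)
\]
uniformly in $x\in\Sigma$. At a leaf-wise intersection the left side vanishes. For small $\eps$ this forces $X_G(x)=0$.
\end{proof}

\subsection*{Step 2: a function on $\Sigma$}
In a tubular neighborhood of $\hat Z$ in $\Sigma'$, with normal variable $v$, put $a=a_0+|v|^2$. Put $b=|y|^2/2$. The extensions of $a$ and $b$ Poisson commute near $\Sigma$, and the flow of $b$ rotates $y$ with period $2\pi$. For small $c_0$ the set $U_j=\{a+b\leq c_0\}\subset\Sigma$ is a regular neighborhood of $Z_j$.

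By Proposition \ref{prop:zoll}(2), general position and excision, the complement of the interiors of $U_1$ and $U_2$ satisfies Lemma \ref{lem:two}(2). So there is $h\in C^\infty(\Sigma)$ which equals $a+b$ near $U_1$ and $\mathrm{const}-(a+b)$ near $U_2$, and which has at most two critical points outside $Z_1\cup Z_2$. We decrease $\eps_h$ so that flow lines of $a$ which start near $U_j$ remain, for times up to $\eps_h$, in the region where these formulas hold.

\subsection*{Step 3: twisting}
Fix a non-increasing function $\chi$ with $\chi=1$ on $[0,c_0/6]$ and $\chi=0$ on $[c_0/3,\infty)$. For small $c_1<c_0/6$ choose $\kappa\leq0$ with $0\leq\kappa'\leq1$, with $\kappa'=1$ on $[0,c_1]$, and with $\kappa=0$ on $[2c_1,\infty)$. Thus $|\kappa|\leq2c_1$. For small $\eps>0$ define
\[
H=\begin{cases}
\eps h+(2\pi-2\eps)\chi(a)\kappa(b)&\text{on }U_1,\\
\eps h-(2\pi-2\eps)\chi(a)\kappa(b)&\text{on }U_2,\\
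\eps h&\text{elsewhere on }\Sigma.
\end{cases}
\]
We discuss $U_1$; on $U_2$ all flows are reversed. There $H=\Phi(a,b)$, where
\[
\p_a\Phi=\eps+(2\pi-2\eps)\chi'\kappa\in(0,\eps_h],\qquad\p_b\Phi=\eps+(2\pi-2\eps)\chi\kappa'\in[\eps,2\pi-\eps],
\]
provided $c_1$ and $\eps$ are small. Here we used $\chi'\kappa\geq0$. Since $a$ and $b$ are conserved,
\[
\phi_H^1(x',y)=\big(\phi_a^{\p_a\Phi}(x'),\,e^{-i\p_b\Phi}y\big),\qquad x'\in M'.
\]
At a leaf-wise intersection $y$ is fixed, so $y=0$. On $\{y=0\}$ the flows of $a$ and $h$ agree, and Lemma \ref{lem:short} shows that the point lies in $Z_1$. For small $\eps$ we have $\phi_H^1=\phi_h^\eps$ on $\Sigma\setminus(U_1\cup U_2)$. Thus $\phi_H^1$ has at most two leaf-wise intersections outside $Z_1\cup Z_2$.

Where $a<c_1$ and $b<c_1$ we have $\Phi=\eps(a-b)+2\pi b+\mathrm{const}$. Hence, near $\Sigma$,
\begin{equation}\label{eq:flip}
\phi_H^1=\phi_{a-b}^{\eps}\qquad\text{on }\{a<c_1,\ b<c_1\}.
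\end{equation}

\subsection*{Step 4: replacing $Z_1$ and $Z_2$ by points}
Fix $0<c_2<c_1/4$ and consider
\[
V=\{|a-b|\leq c_2,\ ab\leq c_2^2\}\subset U_1,\qquad V_\pm=V\cap\{a-b=\pm c_2\}.
\]
On $V$ we have $a,b<2c_2<c_1$. On the side $\{ab=c_2^2\}$ the functions $a-b$ and $ab$ have independent differentials, so $a-b$ makes the side a product. The top $V_+\cong\{a=c_2\}\times D^{2m}$, where the level set is taken in $\Sigma'$, is simply connected by general position. The inclusion
\[
\big(Z\times\{b\leq c_2\},\,Z\times\{b=c_2\}\big)\longrightarrow(V,V_-)
\]
is a homotopy equivalence of pairs. Indeed, $V_-$ is the product of a sublevel set of $a$ with $S^{2m-1}$, and $V$ deforms onto $Z$ because its image in the $(a,b)$-quadrant is star-shaped.

So $V$ is a block with $(V,V_-)\simeq(K'\times D^{2m},K'\times\p D^{2m})$. By Lemmas \ref{lem:cones} and \ref{lem:two}(1), we can change $a-b$ on a compact subset of $\operatorname{int}V$ so that it has at most two critical points in $V$. Let $G_0\in C^\infty(\Sigma)$ be any extension of $(a-b)|_{U_1}$, and let $G_1$ be the function so changed. Neither depends on $\eps$. Put
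\[
\psi_1=\phi_{G_0}^{-\eps}\circ\phi_{G_1}^{\eps}.
\]
Define $V'\subset U_2$ and $\psi_2$ in the same way, with $-\eps$ in place of $\eps$, and set
\[
\psi=\phi_H^1\circ\psi_1\circ\psi_2.
\]

Let $\eps$ be sufficiently small. Then $\psi_1$ and $\psi_2$ fix every point of $\Sigma\setminus(V\cup V')$, so by Step 3 this set contains at most two leaf-wise intersections of $\psi$. On $V$, equation \eqref{eq:flip} gives $\psi=\phi_{G_1}^\eps$. By Lemma \ref{lem:short} there are at most two leaf-wise intersections in $V$, and likewise in $V'$. Therefore $\nl(\psi)\leq6$.

Finally, $\|\psi\|\leq8\pi c_1+O(\eps)$. This is less than $\delta$ if we choose first $c_1$ and then $\eps$ small enough.\qed

\end{document}
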